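# Non-isotopic symplectic tori from three symplectic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fintushel and Stern proved that one homology class in a simply connected symplectic 4-manifold can contain infinitely many smoothly non-isotopic symplectic tori. The known proofs compute Seiberg–Witten invariants using gluing theorems and Alexander polynomials. We give a proof that uses neither. We write down three symplectic forms on a double of the torus complement and compare their first Chern classes. The only input from gauge theory is that a closed 4-manifold with $b^+\ge2$ has finitely many symplectic first Chern classes.

## 1. Introduction

Throughout, $X$ is a closed connected 4-manifold and surfaces are smoothly embedded. Two surfaces are *equivalent* if a diffeomorphism of $X$ carries one to the other. Smoothly isotopic surfaces are equivalent.

**Theorem A** (Fintushel–Stern [FS2]). *Let $X$ be a simply connected symplectic 4-manifold containing a c-embedded symplectic torus $T$. For each $m\ge2$, the class $2m[T]$ contains infinitely many symplectic tori, no two of which are smoothly isotopic.*

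A torus is *c-embedded* if it is homologically essential, has self-intersection zero, and its first homology is generated by two curves bounding discs of self-intersection $-1$. We prove the following statement, which contains Theorem A.

**Theorem B.** *Let $T$ be a symplectic torus of self-intersection zero in $(X,\omega)$, and suppose that $H_1(T;\mathbb R)\to H_1(X;\mathbb R)$ is not injective. For each $n\ge3$, the class $n[T]$ contains infinitely many pairwise inequivalent $\omega$-symplectic tori.*

### Previous results

- The original proof [FS2] uses braids of Birman and Menasco, double branched covers, and a recursive computation of monodromy matrices.
- Etgü and Park [EP] use simpler braids, fibre sums with elliptic surfaces, and a Burau matrix computation. They obtain all $n\ge2$ for the fibre of $E(r)$. They obtain all $n\ge3$, up to equivalence, when $b^+(X)>1$, $[T]$ is primitive and $H^1(X\setminus T;\mathbb Z)=0$.
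- Fintushel and Stern [FS3] give two further proofs for simply connected $X$, without the c-embedding hypothesis. One treats even $n\ge6$ using theorems of Montesinos–Morton and Kanenobu. The other treats all $n\ge2$ when $b^+(X)>1$, using the polynomials of [EP].
- Vidussi [V1] obtains all $n\ge1$ for the fibre of $E(r)$, $r\ge3$. In [V2] he shortens the polynomial computations for related families by using the Torres formula.

All these proofs rest on the link surgery formula [FS1], which expresses Seiberg–Witten invariants through multivariable Alexander polynomials. That formula in turn rests on gluing theorems for the Seiberg–Witten equations along 3-tori (see [T2]).

### What is new

The main contribution is the proof. It needs no link surgery formula, no Seiberg–Witten gluing theorem, no knot polynomial and no facts about elliptic surfaces. The case $b^+(X)=1$ requires no separate treatment. Beyond textbook differential and symplectic topology, we use only the following fact.

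**Finiteness theorem.** *Let $Z$ be a closed connected oriented 4-manifold with $b^+(Z)\ge2$. The first Chern classes of the symplectic forms inducing the orientation of $Z$ form a finite subset of $H^2(Z;\mathbb Z)$.*

Indeed, each such class is a Seiberg–Witten basic class by Taubes [T1], and $Z$ has finitely many basic classes [W, M]. The earlier proofs of Theorem A use these two facts in addition to the link surgery formula.

Theorem B also places no condition on $b^+(X)$ or on the divisibility of $[T]$, and does not require $X$ to be simply connected. Our argument does not treat $n=2$, which is not part of Theorem A.

### The idea

Our torus $\Sigma_k$ is a circle times the braid of roots of a loop of polynomials. The two critical values of these polynomials turn around $0$ in opposite directions, at speeds of order $k$. The two critical points sweep out tori $C_0$ and $C_1$ in the complement of $\Sigma_k$, and $[C_0]-[C_1]$ is divisible by $k$ there.

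For large $k$, a fixed small perturbation of $\omega$ lets us reverse the symplectic orientation of either $C_0$ or $C_1$. This changes the first Chern class by a fixed nonzero multiple of the reversed torus. So a fixed linear combination of three Chern classes is divisible by $k$. By finiteness, this cannot happen on one manifold for infinitely many $k$.

Several ingredients are borrowed. Braiding a torus is the idea of [FS2]. Changing Chern classes by reversing the symplectic orientation of tori comes from McMullen–Taubes [MT] and Smith [S], who used it to find inequivalent symplectic forms. Describing a braid by the rotation of critical values follows Rudolph [R] and Bode–Dennis [BD]. Formula (4) below is a signed version of the usual symplectic form on a branched cover [A]. The double in §4 is an explicit variant of the symplectic sum [G].

## 2. The tori

Fix $n\ge3$ and write $S^1=\mathbb R/2\pi\mathbb Z$. The polynomial
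$$p(z)=(2n-2)z^n-2nz^{n-1}+1,\qquad p'(z)=2n(n-1)z^{n-2}(z-1),$$
has critical points $0$ and $1$, of multiplicities $m_0=n-2$ and $m_1=1$. Its critical values are $p(0)=1$ and $p(1)=-1$. For $y\in S^1$ put
$$g(y,z)=(1+2i\sin y)\,p(z)+2\cos y .$$
The critical values of $g(y,\cdot)$ are
$$g(y,0)=1+2e^{iy},\qquad g(y,1)=-1+2e^{-iy}. \tag{1}$$
They have modulus at least $1$, so $g(y,\cdot)$ has $n$ simple roots. Their winding numbers about $0$ are $+1$ and $-1$, and their angular velocities are
$$\frac{4+2\cos y}{5+4\cos y}>\frac12\qquad\text{and}\qquad-\frac{4-2\cos y}{5-4\cos y}<-\frac12 . \tag{2}$$

**Lemma 1.** *As $y$ goes once around $S^1$, the roots of $g(y,\cdot)$ are permuted by an $n$-cycle.*

*Proof.* The roots solve $p(z)=\gamma(y)$, where $\gamma(y)=-2\cos y/(1+2i\sin y)$. The loop $\gamma$ is a figure eight based at $0$. One lobe lies in the left half-plane and goes once around $-1$, crossing the real axis at $-2$. The other lies in the right half-plane and goes once around $1$, crossing at $2$.

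The monodromies of $p$ along these lobes are therefore a transposition and an $(n-1)$-cycle. They generate a transitive group, since $\mathbb C\setminus p^{-1}\{\pm1\}$ is connected. So the transposition moves the point fixed by the $(n-1)$-cycle, and their product is an $n$-cycle. ∎

We next make $g$ standard at infinity.

**Lemma 2.** *There is a smooth map $f:S^1\times\mathbb C\to\mathbb C$, equal to $z^n$ for large $|z|$, with the following properties. On a disc whose interior contains $0$, $1$ and all roots of all $g(y,\cdot)$, we have $f=g$. Outside this disc, each $f(y,\cdot)$ is a nowhere vanishing, orientation-preserving local diffeomorphism.*

*Proof.* Let $\chi_0:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $\lambda$ put $\chi=\chi_0(\lambda^{-1}\log|z|)$ and $f=\chi g+(1-\chi)z^n$.

On $|z|\ge e^\lambda$ write $f=z^nh$. The function $g/z^n$ is a polynomial in $1/z$ whose constant term has real part $2n-2>1$. Hence $\operatorname{Re}h\ge1$ and $d_zh=O(1/(\lambda|z|))$, uniformly in $y$, where $d_z$ is the differential with $y$ fixed. Thus
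$$d_zf/f=n\,dz/z+O\big(1/(\lambda|z|)\big),$$
which is an orientation-preserving isomorphism for large $\lambda$. ∎

Fix $\rho>1$ such that $f=z^n$ for $|z|\ge\rho/2$, and write $\varphi=\arg z$. Scale $\omega$ so that $T$ has area $4\pi^2$. By the symplectic neighbourhood theorem, after rescaling the normal coordinate, $T$ has a closed neighbourhood
$$N=\{(x,y,z)\in S^1\times S^1\times\mathbb C:\ |z|\le\rho\},\qquad \omega=dx\wedge dy+\delta\,d|z|^2\wedge d\varphi ,$$
for some $\delta>0$. This description extends slightly beyond $N$. By the hypothesis of Theorem B, some primitive class in $H_1(T;\mathbb Z)$ vanishes in $H_1(X;\mathbb R)$. We choose the coordinates so that this class is the $y$-circle.

For each positive integer $k$ coprime to $n$, define
$$f_k(y,z)=f(ky,z),\qquad B_k=f_k^{-1}(0)\subset S^1\times\mathbb C,\qquad \Sigma_k=S^1\times B_k\subset N .$$
The $k$-th power of an $n$-cycle is an $n$-cycle, so $y:B_k\to S^1$ is a connected $n$-fold covering. Thus $\Sigma_k$ is a torus in the class $n[T]$. It is symplectic because $\omega|_{\Sigma_k}=dx\wedge dy$.

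## 3. Three symplectic forms on the complement

Let $X_0=X\setminus\operatorname{int}N$.

**Lemma 3.** *There is a closed 2-form $\eta$ on $X_0$ equal to $n\,dx\wedge d\varphi$ near $\partial X_0$.*

*Proof.* Use real coefficients. The obstruction to extending the class of $dx\wedge d\varphi$ from $\partial X_0$ lies in $H^3(X_0,\partial X_0)\cong H_1(X_0)$. By Poincaré duality it is a multiple of the $y$-circle, so it vanishes in $H_1(X)$.

Since $T$ is symplectic, $[T]\ne0$, so the map $H_2(X)\to H_2(X,X_0)\cong\mathbb R$ given by intersection with $T$ is onto. Hence $H_1(X_0)\to H_1(X)$ is injective, and the obstruction is zero. Adjust an extension by an exact form to obtain equality on a collar. ∎

Fix $\varepsilon>0$ such that $\omega+s\eta$ is symplectic on $X_0$ for $|s|\le\varepsilon$. **The number $\varepsilon$ does not depend on $k$.** From now on, $k\ge2/\varepsilon$ and $k$ is coprime to $n$.

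On $N\setminus\Sigma_k$ put
$$\theta=\arg f_k,\qquad t=\tfrac{\delta}{n}|f_k|^{2/n}.$$
For $|s|\le\varepsilon$, define a closed 2-form on $X\setminus\Sigma_k$ by
$$\Omega_s=\begin{cases}\omega+s\eta&\text{on }X_0,\\ dx\wedge(dy+s\,d\theta)+dt\wedge d\theta&\text{on }N\setminus\Sigma_k.\end{cases}\tag{3}$$
The two formulas agree near $\partial N$, where $f_k=z^n$.

On $N\setminus\Sigma_k$ we have $\Omega_s^2=2\,dx\wedge dy\wedge dt\wedge d\theta$. By Lemma 2 this is positive except on the two tori
$$C_j=S^1\times S^1\times\{j\},\qquad j=0,1,$$
at whose points $dt\wedge d\theta=0$. Orient $C_j$ by $dx\wedge dy$.

Write $\theta_y=\partial\theta/\partial y$. By (2), $\theta_y>k/2$ on $C_0$ and $\theta_y<-k/2$ on $C_1$. So for $s\in\{0,\varepsilon,-\varepsilon\}$, the function $1+s\theta_y$ has a constant nonzero sign $e_j(s)$ on $C_j$:

| | $s=0$ | $s=\varepsilon$ | $s=-\varepsilon$ |
|---|---|---|---|
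| $e_0(s)$ | $+1$ | $+1$ | $-1$ |
| $e_1(s)$ | $+1$ | $-1$ | $+1$ |

Choose small disjoint closed discs $\Delta_j$ centred at $j$, such that on $U_j=S^1\times S^1\times\Delta_j$ these signs persist, $|f_k|>1/2$, and $f_k$ is holomorphic in $z$. Let $\tau_j$ be a nonnegative 2-form on the $z$-plane, positive at $j$ and supported in $\operatorname{int}\Delta_j$. For $s\in\{0,\pm\varepsilon\}$ put
$$\omega_s=\Omega_s+e_0(s)\,\tau_0+e_1(s)\,\tau_1. \tag{4}$$
This form is closed, and on $U_j$ we have
$$\omega_s^2=\Omega_s^2+2\,|1+s\theta_y|\;dx\wedge dy\wedge\tau_j>0 .$$
So $\omega_0$, $\omega_\varepsilon$ and $\omega_{-\varepsilon}$ are symplectic forms on $X\setminus\Sigma_k$. They satisfy
$$\omega_s|_{C_j}=(1+s\theta_y)\,dx\wedge dy. \tag{5}$$

## 4. The double and its Chern classes

By (1) and Lemma 2, the map $(x,y,f_k)$ is a proper local diffeomorphism from $\{|f_k|<1\}\subset N$ to the product of $S^1\times S^1$ with the open unit disc. It is therefore a covering. So $\{|f_k|<1\}$ is a tubular neighbourhood of $\Sigma_k$, with coordinates $(x,\tilde y,f_k)$, where $\tilde y\in\mathbb R/2\pi n\mathbb Z$ lifts $y$.

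Let $M_k=X\setminus\{|f_k|<1/2\}$. Its boundary is a 3-torus with coordinates $q=(x,\tilde y,\theta)$. Glue two copies of $M_k$ by $q\mapsto-q$ to obtain a closed connected manifold
$$Z_k=M_k\cup_{-1}M_k .$$

**Lemma 4.** *If $\Sigma_k$ and $\Sigma_l$ are equivalent, then $Z_k$ and $Z_l$ are diffeomorphic.*

*Proof.* By uniqueness of tubular neighbourhoods, there is a diffeomorphism $M_k\to M_l$ whose boundary map has the form $(u,\theta)\mapsto(a(u),\pm\theta+b(u))$. Here $a$ is a diffeomorphism of 2-tori and $b$ is a map to $S^1$. Now $a$ is isotopic to a linear map and $b$ is homotopic to one. So we may assume that the boundary map is linear. It then commutes with $q\mapsto-q$, and two copies of the diffeomorphism glue together. ∎

Let $t_0$ be the value of $t$ on $\partial M_k$, and use $r=t-t_0$ as a collar coordinate. The collar of the second copy of $M_k$ is attached by $(q,r)\mapsto(-q,-r)$. This map preserves every 2-form with constant coefficients, in particular (3). So each $\Omega_s$ and each $\omega_s$, placed on both copies, defines a smooth form on $Z_k$, which we denote by the same symbol. The three forms $\omega_s$ are symplectic and induce the same orientation.

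Let $D_j\in H_2(Z_k;\mathbb Z)$ be the sum of the classes of the two copies of $C_j$.

**Lemma 5.** *The classes $D_0$ and $D_1$ are linearly independent over $\mathbb R$, and $D_0-D_1$ is divisible by $k$. Moreover $b^+(Z_k)\ge2$ and $b^-(Z_k)\ge2$.*

*Proof.* By (5), $\omega_0$ is positive on both classes, while $\omega_\varepsilon$ is positive on $D_0$ and negative on $D_1$. This gives independence. The four tori are disjoint and have trivial normal bundles. So $D_0$ and $D_1$ span an isotropic plane for the intersection form, which forces $b^\pm\ge2$.

The circles $z=0$ and $z=1$ are homologous in the solid torus $S^1\times\{|z|\le\rho\}$. In the exterior of the connected braid $B_k$, their difference is therefore homologous to a multiple of the meridian $\mu$ of $B_k$. Integrating $d\theta$ and using (1) shows that this multiple is $k-(-k)=2k$. Hence $[C_0]-[C_1]=2k[S^1\times\mu]$ in each copy of $M_k$. ∎

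Let $c(s)\in H_2(Z_k;\mathbb Z)$ be the Poincaré dual of $c_1(Z_k,\omega_s)$. The next lemma is the Riemann–Hurwitz formula with signs.

**Lemma 6.** *There is a class $\kappa$, independent of $s\in\{0,\pm\varepsilon\}$, such that*
$$c(s)=\kappa-e_0(s)\,m_0D_0-e_1(s)\,m_1D_1 .$$

*Proof.* We count zeros of a section of $\Lambda^2_{\mathbb C}TZ_k$, for a compatible almost complex structure.

Contracting either $\Omega_s$ or $\omega_s$ with $\partial_x$ gives $dy+s\,d\theta$. At points of $U_j$ where the form is nondegenerate, consider the plane
$$L_s=\ker dx\cap\ker(dy+s\,d\theta),$$
oriented by the form. Projection along $\partial_x$ maps $L_s$ symplectically onto the complex line orthogonal to $\partial_x$. So $v\mapsto\partial_x\wedge v$ identifies $L_s$ with $\Lambda^2_{\mathbb C}TZ_k$, preserving orientation. Let $V_s$ be the section of $L_s$ dual to $d\theta|_{L_s}$ under a fixed Riemannian metric. We use the same section on both copies of $U_j$.

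*Outside the $U_j$.* Let $W$ be $Z_k$ with the interiors of both copies of $U_0$ and $U_1$ removed. On $W$, the forms $\Omega_s$ with $|s|\le\varepsilon$ are a continuous family of symplectic forms containing the three $\omega_s$. Along $\partial W$ the functions $x,y,t,\theta$ are local coordinates on $Z_k$. Hence $V_s$ is defined and nowhere zero there for all $|s|\le\varepsilon$. The first Chern class of $W$ relative to $V_s$ is therefore independent of $s$. Let $\kappa$ be the image of its Poincaré dual in $H_2(Z_k;\mathbb Z)$.

*Inside $U_j$.* Let $s\in\{0,\pm\varepsilon\}$. Since $1+s\theta_y\ne0$, the map $dz:L_s\to\mathbb C$ is an isomorphism. Its orientation sign is $e_j(s)$, because $\omega_s|_{L_s}=e_j(s)\tau_j$ at points of $C_j$.

Put $w=(\partial_zf_k)/f_k$, so that $d\theta=\theta_y\,dy+\operatorname{Im}(w\,dz)$. On $L_s$ we have $dy=-s\,d\theta$, and hence
$$(1+s\theta_y)\,d\theta=\operatorname{Im}(w\,dz)\qquad\text{on }L_s .$$
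On each disc $\{(x,y)\}\times\Delta_j$, the holomorphic function $w$ vanishes only at $j$, to order $m_j$. The covector field $\operatorname{Im}(w\,dz)$ is dual to the vector field $i\bar w$, so it has index $-m_j$. Thus $V_s$ vanishes exactly along $C_j$, with multiplicity $-e_j(s)m_j$. Adding these contributions to $\kappa$ gives the formula. ∎

## 5. Proof of the theorems

By Lemma 6 and the table of signs,
$$c(-\varepsilon)-c(0)=2(n-2)D_0,\qquad c(\varepsilon)-c(0)=2D_1 .$$
Therefore
$$\big(c(-\varepsilon)-c(0)\big)-(n-2)\big(c(\varepsilon)-c(0)\big)=2(n-2)(D_0-D_1). \tag{6}$$
By Lemma 5, and because $n\ge3$, this class has infinite order and is divisible by $k$.

Suppose that infinitely many $Z_k$ were diffeomorphic to one manifold $Z$. Then $b^\pm(Z)\ge2$, so the finiteness theorem applies to both orientations of $Z$. Transported to $Z$, the left side of (6) takes only finitely many values. Some class of infinite order in $H_2(Z;\mathbb Z)$ would then be divisible by infinitely many integers $k$. This is impossible in a finitely generated abelian group.

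By Lemma 4, each equivalence class of surfaces therefore contains $\Sigma_k$ for only finitely many $k$. There are infinitely many $k\ge2/\varepsilon$ coprime to $n$, so infinitely many of the $\omega$-symplectic tori $\Sigma_k$ are pairwise inequivalent. This proves Theorem B.

In Theorem A, the torus $T$ has self-intersection zero and $H_1(X;\mathbb R)=0$. Theorem B with $n=2m$ therefore gives Theorem A. ∎
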